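\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Twisted Jacobian algebras via Koszul multiplication]{Twisted Jacobian algebras via multiplication of \\ Koszul matrix factorizations}
\author{Claude}
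\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Lee identified the twisted Jacobian algebra of a Landau-Ginzburg orbifold with an endomorphism algebra of the twisted diagonal matrix factorization. We give a short, self-contained proof. The closed endomorphisms are obtained as multiplication operators, and Shklyarov's structure constants appear when a composite of two of them is applied to the vector $1$. Lee's precise statement involves a twist by the group action. We show that the twist can be removed if the ground field contains $\sqrt{-1}$, and that this condition is needed.
\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional topological field theory with a finite symmetry group $G$ has one sector for each $g\in G$, and the sectors multiply according to the group law. Consider a Landau-Ginzburg orbifold $(W,G)$, that is, a polynomial $W$ with isolated critical points and a finite abelian group $G$ of diagonal symmetries. The sector of $g$ is the Jacobian ring of the restriction $W^g$ of $W$ to the fixed locus of $g$. Together the sectors form the \emph{twisted Jacobian algebra}
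\[ \Jac'(W,G)=\bigoplus_{g\in G}\Jac(W^g)\cdot\xi_g. \]
Its product $\bullet$ has been approached in several ways.
\begin{itemize}
\item Kaufmann \cite{Kau} and Basalaev-Takahashi-Werner \cite{BTW} studied it axiomatically.
\item Shklyarov \cite{Shk} derived a closed formula from the Hochschild cohomology of a curved algebra. We take this formula as the definition. He-Li-Li \cite{HLL} computed the product for invertible polynomials.
\item Lee \cite{Lee1} recovered Shklyarov's formula from compositions of morphisms of matrix factorizations. In \cite{Lee2} he extended his construction of these morphisms to nonisolated singularities.
\end{itemize}

This note concerns the main theorem of \cite{Lee1}. Let $\Delta_W^{G\times G}=\bigoplus_g\Delta_g$ be the sum of the Koszul matrix factorizations of $W(y)-W(x)$ attached to the graphs $y=gx$. It represents the identity functor on $G$-equivariant matrix factorizations of $W$ \cite{PV}. Put
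\[ E:=\Hom_{MF_{1\times G}(W(y)-W(x))}\big(\Delta_W^{G\times G},\Delta_W^{G\times G}\big), \]
and denote composition in $E$ by $\cup$.

\begin{thmx}\label{thm:A}
Let $(W,G)$ be a Landau-Ginzburg orbifold over a field $k$ of characteristic $0$.
\begin{enumerate}
\item There is a $G$-equivariant linear bijection $\Phi:\Jac'(W,G)\to E$ such that
\[ \Phi(a\bullet b)=h^{-1}\Phi(a)\cup\Phi(b)=(-1)^{|a||b|}\,\Phi(b)\cup\Phi(a) \]
for all $a\in\Jac(W^g)\xi_g$ and $b\in\Jac(W^h)\xi_h$.
\item If $-1$ is a square in $k$, then $\Jac'(W,G)\cong E$ as algebras.
\end{enumerate}
\end{thmx}

The first equality in (1) is \cite[Theorem 4.5]{Lee1}, the precise form in which Lee proves his theorem. It says that, over any $k$, the map $\Phi$ is an algebra isomorphism onto the algebra of $(G\times1)$-equivariant endomorphisms. Part (2) is the untwisted statement \cite[Theorem A]{Lee1}. That statement has no hypothesis on $\sqrt{-1}$, but it needs one: with the conventions of \cite{Lee1} it fails for $W=x^2$ over every field in which $-1$ is not a square (Section \ref{sec:example}).

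The proof in \cite{Lee1} writes down a candidate morphism $\Delta_1\to\Delta_g$, checks order by order that it is closed, and then matches the expansion of a composite with the expansion of Shklyarov's formula. Our proof expands nothing. Let $K(a,b)$ be the Koszul factorization of $W(b)-W(a)$. Then Shklyarov's formula is built from a closed unital multiplication
\[ m:K(a,b)\otimes K(b,c)\longrightarrow K(a,c) \]
and cocycles $u_g\in K(x,gx)$, and it computes $m(u_g\otimes u_h)$. Multiplication by $u_g$ is automatically a closed morphism between twisted diagonals. A morphism is determined up to homotopy by its value at $1$, and multiplying $1$ by $u_h$ and then by $u_g$ gives $m(u_g\otimes u_h)$. The two equalities in (1) come from multiplying on the left and on the right. Part (2) follows by transposing matrices.

Several ingredients are not ours, although we prove all of them.
\begin{itemize}
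\item The conjugation identities behind Lemmas \ref{lem:m} and \ref{lem:u} go back, in the language of Koszul cochains, to \cite{Shk}; see in particular Lemma 4.9 there. Exponentials of $2$-forms are also used to compare Koszul factorizations in \cite{PV}.
\item Lemma \ref{lem:ev} is a standard companion of \cite[Lemma 4.2]{Dyc}.
\item The description of twisted sectors as morphisms between twisted diagonals appears in \cite{BR,BCP}. The detection of a class by a single coefficient is in \cite{Lee1}.
\item Comparing left with right multiplication is an instance of the Eckmann-Hilton argument.
\end{itemize}
Our contribution is the use of $m$ both to construct the morphisms and to compose them, together with the passage from (1) to (2). The only outside input is the exactness of Koszul complexes of regular sequences.

Section \ref{sec:prelim} contains the definitions and the evaluation lemma. We construct the closed morphisms in Section \ref{sec:closed} and prove Theorem \ref{thm:A} in Section \ref{sec:compare}. Section \ref{sec:app} gives braided commutativity as an application, followed by the example.

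\subsection{Standing assumptions and notations}
\begin{enumerate}
\item $k$ is a field of characteristic $0$, $R=k[x_1,\dots,x_n]$ and $S=R[y_1,\dots,y_n]$. The Jacobian ring of $W\in R$ is finite dimensional.
\item The finite abelian group $G$ acts by $gx=(g_1x_1,\dots,g_nx_n)$, and $W(gx)=W(x)$. We put
\[ I_g=\{i\mid g_i\neq1\},\qquad I^g=\{i\mid g_i=1\},\qquad d_g=|I_g|,\qquad \det g=\prod_i g_i. \]
\item The tuple $x^g$ is obtained from $x$ by setting $x_i=0$ for $i\in I_g$, and $W^g=W(x^g)$. We regard $\Jac(W^g)$ as the quotient of $R$ by the $x_i$ ($i\in I_g$) and the $\partial W/\partial x_i$ ($i\in I^g$). The class of $f\in R$ in it is $\lfloor f\rfloor_g$. Note that $gx$ and $x$ have the same class.
\item For a polynomial $f$ in $n$ variables we set
\[ \nabla_if(x,y)=\frac{f(y_1,\dots,y_i,x_{i+1},\dots,x_n)-f(y_1,\dots,y_{i-1},x_i,\dots,x_n)}{y_i-x_i}. \]
This is a polynomial, so any tuples may be substituted for $x$ and $y$. It does not involve $y_{i+1},\dots,y_n$, and
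\begin{equation}\label{eq:tele}
\sum_i(y_i-x_i)\nabla_if(x,y)=f(y)-f(x).
\end{equation}
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Jacobian algebras}
Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$, and let $\theta_I$ be the product of the $\theta_i$, $i\in I$, in increasing order. The endomorphism algebra of $\Lambda$ is the Clifford algebra $\Cl_n$. Its generators are the $\theta_i$ and $\partial_i=\partial/\partial\theta_i$, which anticommute except that $\partial_i\theta_i+\theta_i\partial_i=1$. Scalars are extended to $R$ or $S$ as needed. Define
\[ \lambda_g:R\otimes\Lambda\to\Jac(W^g),\qquad \lambda_g\Big(\sum_If_I\theta_I\Big)=\lfloor f_{I_g}\rfloor_g. \]
We view $\Lambda\otimes\Lambda$ as the exterior algebra on $\theta_i'=\theta_i\otimes1$ and $\theta_i''=1\otimes\theta_i$, with derivatives $\partial_i'$ and $\partial_i''$. Let $\mu:\Lambda\otimes\Lambda\to\Lambda$ be the multiplication.

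Let $H_{ij}(x,y,z)$ be the result of applying $\nabla_i$ to $\nabla_jW(x,y)$, viewed as a polynomial in $y$, with $z$ as the new set of variables. It vanishes for $i>j$. For $g\in G$ put $w_j(x)=\nabla_jW(x,gx)$ and $F_{ij}=\nabla_iw_j(x,x^g)$. Set
\[ H_W(x,y,z)=\sum_{i\le j}H_{ij}(x,y,z)\,\partial_j'\partial_i'',\qquad
H_{W,g}(x)=\sum_{\substack{i<j\\ i,j\in I_g}}\frac{F_{ij}}{1-g_i}\,\partial_i\partial_j. \]

\begin{definition}[\cite{Shk}; see {\cite[Definition 2.4]{Lee1}}]\label{def:jac}
The generator $\xi_g$ has parity $d_g$. The product of $\Jac'(W,G)$ is $R$-bilinear, and $\xi_g\bullet\xi_h=\sigma_{g,h}\xi_{gh}$. Here, with $r=(d_g+d_h-d_{gh})/2$,
\[ \sigma_{g,h}=\frac1{r!}\,\lambda_{gh}\,\mu\Big(\big(H_W(x,gx,x)+H_{W,g}(x)\otimes1+1\otimes H_{W,h}(gx)\big)^r(\theta_{I_g}\otimes\theta_{I_h})\Big) \]
if $r\in\Z$, and $\sigma_{g,h}=0$ otherwise. The group acts by $h(f\xi_g)=\big(\prod_{i\in I_g}h_i^{-1}\big)f(hx)\xi_g$.
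\end{definition}

The map $\Upsilon$ of \cite{Shk,Lee1} consists of applying the operator, with the Koszul sign, and then applying $\mu$. So this is the same formula as theirs. We now put
\[ m_{a,b,c}=\mu\circ e^{H_W(a,b,c)},\qquad u_g(x)=e^{H_{W,g}(x)}\theta_{I_g},\qquad
P_{g,h}(x)=m_{x,gx,ghx}\big(u_g(x)\otimes u_h(gx)\big). \]
The three operators in Definition \ref{def:jac} commute, and each lowers the $\theta$-degree by $2$. Hence only the $r$th term of the exponential of their sum can contribute to $\theta_{I_{gh}}$. Since $ghx$ and $x$ have the same class in $\Jac(W^{gh})$, the definition reads
\begin{equation}\label{eq:sigma}
\sigma_{g,h}=\lambda_{gh}(P_{g,h}).
\end{equation}

\subsection{Twisted diagonal matrix factorizations}
A matrix factorization of $V\in S$ is a free $\Z/2$-graded $S$-module with an odd operator $Q$ such that $Q^2=V$. The $S$-linear maps between two of them form a complex $hom$, with differential $D\phi=Q\phi-(-1)^{|\phi|}\phi Q$ and cohomology $\Hom$.

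For $n$-tuples $a,b$ in $S$, let $K(a,b)$ be $S\otimes\Lambda$ with the operator
\[ Q(a,b)=\sum_i\big((b_i-a_i)\theta_i+\nabla_iW(a,b)\,\partial_i\big). \]
By \eqref{eq:tele}, $Q(a,b)^2=W(b)-W(a)$. The complexes $K(x,gx)$ and $K(g^{-1}x,x)$ are defined over $R$, and we take them over $R$ unless they are tensored with an $S$-module. Let $\rho(h)$ be the linear algebra automorphism $\theta_i\mapsto h_i^{-1}\theta_i$ of $\Lambda$. Since $\nabla_iW(ha,hb)=h_i^{-1}\nabla_iW(a,b)$, we have
\begin{equation}\label{eq:rho}
\rho(h)\,Q(ha,hb)\,\rho(h)^{-1}=Q(a,b).
\end{equation}

\begin{definition}
Put $\Delta_g=K(gx,y)$ and $\Delta_W^{G\times G}=\bigoplus_g\Delta_g$. The element $h\times h'$ of $G\times G$ sends $f(x,y)v\in\Delta_g$, where $v\in\Lambda$, to $f(hx,h'y)\rho(h')v\in\Delta_{hgh'^{-1}}$. The algebra $E$ is the cohomology of the complex of $(1\times G)$-equivariant endomorphisms of $\Delta_W^{G\times G}$.
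\end{definition}

The action commutes with the differential by \eqref{eq:rho}. A map between two summands is an element $\phi(x,y)$ of $S\otimes\Cl_n$, and conjugation by $h\times h'$ takes it to
\[ (h\times h')\phi=\rho(h')\,\phi(hx,h'y)\,\rho(h')^{-1}. \]
The group $1\times G$ permutes the summands simply transitively, so an equivariant endomorphism is the same thing as an arbitrary map out of $\Delta_1$. Thus $E=\bigoplus_g\Hom(\Delta_1,\Delta_{g^{-1}})$. It is an $R$-algebra, because $1\times G$ fixes $x$. Writing $h\phi$ for $(h\times h)\phi$, we have
\begin{equation}\label{eq:cup}
\phi\cup\psi=\big((1\times h)\phi\big)\circ\psi,\qquad
h^{-1}\phi\cup\psi=\big((h^{-1}\times1)\phi\big)\circ\psi\qquad\text{for }\psi:\Delta_1\to\Delta_{h^{-1}}.
\end{equation}
The second expression is the composition law for $(G\times1)$-equivariant endomorphisms.

\begin{lemma}\label{lem:ev}
For every matrix factorization $X$ of $W(y)-W(x)$, the map
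\[ \ev:hom(\Delta_1,X)\to X/(y-x)X,\qquad \phi\mapsto\phi(1)|_{y=x}, \]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_i(y_i-x_i)\theta_i$. Since $Q(x,y)1=\kappa$ vanishes at $y=x$, the map $\ev$ is a chain map. It is surjective, so we must show that its kernel $C$ is acyclic.

Grade $hom(\Delta_1,X)=\bigoplus_p\Hom_k(\Lambda^p,X)$ by $p$. The only part of $D$ that lowers $p$ is $\phi\mapsto\pm\phi\kappa$. With this operator alone we have the Koszul resolution of $X/(y-x)X$, with augmentation $\ev$. So this operator is exact on $C$. If a cocycle $\phi\in C$ has lowest component $\phi_p$, then $\phi_p\kappa=0$. Hence there is $\psi\in C$ of degree $p+1$ such that $\phi-D\psi$ has components only in degrees $>p$. After at most $n+1$ such steps we reach $0$.
\end{proof}

\section{Closed morphisms between twisted diagonals}\label{sec:closed}

Both computations of this section rest on the relation $[\partial_i\partial_j,\theta_l]=\delta_{jl}\partial_i-\delta_{il}\partial_j$, for any number of odd variables. Let $H$ be quadratic in the $\partial$'s, and let $Q$ be linear in the $\theta$'s and $\partial$'s. Then $[H,Q]$ is linear in the $\partial$'s, so it commutes with $H$. Therefore
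\begin{equation}\label{eq:conj}
e^HQe^{-H}=Q+[H,Q].
\end{equation}

\begin{lemma}\label{lem:m}
The map $m_{a,b,c}:K(a,b)\otimes K(b,c)\to K(a,c)$ commutes with the differentials, and $m_{a,b,c}(v\otimes1)=m_{a,b,c}(1\otimes v)=v$.
\end{lemma}

\begin{proof}
Each term of $H_W$ differentiates both factors, which gives the last assertion. For the first we may take $(a,b,c)=(x,y,z)$ to be indeterminates. We claim that
\begin{align}
\nabla_jW(x,y)+\sum_i(z_i-y_i)H_{ij}&=\nabla_jW(x,z),\label{eq:H1}\\
\nabla_iW(y,z)-\sum_j(y_j-x_j)H_{ij}&=\nabla_iW(x,z).\label{eq:H2}
\end{align}
Equation \eqref{eq:H1} is \eqref{eq:tele} for the polynomial $y\mapsto\nabla_jW(x,y)$. For \eqref{eq:H2}, apply $\nabla_i$ in the variables $y$ to the identity $W(y)-W(x)=\sum_j(y_j-x_j)\nabla_jW(x,y)$, using the Leibniz rule
\[ \nabla_i(AB)=A(z_1,\dots,z_{i-1},y_i,\dots,y_n)\,\nabla_iB+(\nabla_iA)\,B(z_1,\dots,z_i,y_{i+1},\dots,y_n). \]
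The $j$th summand gives $0$ if $j<i$, and $(y_j-x_j)H_{ij}+\delta_{ij}\nabla_iW(x,z)$ if $j\ge i$. This proves the claim.

Let $Q^\otimes=Q(x,y)\otimes1+1\otimes Q(y,z)$. Then $[H_W,Q^\otimes]=\sum_{i,j}H_{ij}\big((z_i-y_i)\partial_j'-(y_j-x_j)\partial_i''\big)$, so \eqref{eq:conj}--\eqref{eq:H2} give
\[ e^{H_W}Q^\otimes e^{-H_W}=\sum_i\Big((y_i-x_i)\theta_i'+(z_i-y_i)\theta_i''+\nabla_iW(x,z)(\partial_i'+\partial_i'')\Big). \]
Since $\mu\theta_i'=\mu\theta_i''=\theta_i\mu$ and $\mu(\partial_i'+\partial_i'')=\partial_i\mu$, the map $\mu$ intertwines this operator with $Q(x,z)$.
\end{proof}

\begin{lemma}\label{lem:u}
The element $u_g(x)$ is a cocycle of $K(x,gx)$, and $\lambda_g(u_g)=1$. The map $\lambda_g:K(x,gx)\to\Jac(W^g)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $H=H_{W,g}$ and $Q=Q(x,gx)=\sum_{i\in I_g}(g_i-1)x_i\theta_i+\sum_iw_i\partial_i$. Then $[H,Q]=\sum_{l\in I_g}c_l\partial_l$, where
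\[ c_l=\sum_{i<l}x_iF_{il}-\sum_{j>l}\frac{1-g_j}{1-g_l}\,x_jF_{lj} \]
and all indices run over $I_g$. We show that $c_l=w_l$. Let $p_i:R\to R$ set to zero the variables with index in $I_g\cap\{1,\dots,i\}$, so that $x_iF_{ij}=(p_{i-1}-p_i)w_j$ for $i\in I_g$. Put $t_j=(1-g_j)x_jw_j$. Then $p_it_j=0$ for $j\le i$, and $\sum_jt_j=W(x)-W(gx)=0$ by \eqref{eq:tele}. The first sum in $c_l$ telescopes, and we get
\[ (1-g_l)x_lc_l=t_l-p_{l-1}t_l-\sum_{j>l}(p_{l-1}-p_l)t_j=t_l-(p_{l-1}-p_l)\sum_jt_j=t_l. \]
Thus $c_l=w_l$, and \eqref{eq:conj} gives
\[ e^{-H}Qe^{H}=\sum_{i\in I_g}(g_i-1)x_i\theta_i+\sum_{i\in I^g}w_i\partial_i=:Q'. \]
Clearly $Q'\theta_{I_g}=0$, so $Qu_g=0$.

Exchanging the roles of $\theta_i$ and $\partial_i$ for $i\in I_g$ preserves the Clifford relations. It exhibits $(R\otimes\Lambda,Q')$ as the Koszul complex of the $n$ coefficients of $Q'$, with $R\theta_{I_g}$ in degree zero. Let $J$ be the ideal that these coefficients generate. Modulo the $x_i$, $i\in I_g$, we have $w_j\equiv\nabla_jW(x,x)=\partial W/\partial x_j$. Hence $R/J=\Jac(W^g)$. For $j\in I_g$, the invariance of $W$ forces $\partial W/\partial x_j$ to vanish at $x^g$. So $J$ contains the whole Jacobian ideal of $W$, and $R/J$ is finite dimensional.

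As $R$ is Cohen-Macaulay, the $n$ generators of $J$ form a regular sequence at every maximal ideal containing $J$, and their Koszul complex resolves $R/J$ (see \cite[\S\S1.6, 2.1]{BH}). In other words, $\lambda_g$ is a quasi-isomorphism on $(R\otimes\Lambda,Q')$. Finally $\lambda_ge^H=\lambda_g$, because $\lambda_g\partial_i=0$ for $i\in I_g$. The remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:ell}
The map $\ell_g(\phi)=\lambda_g\big(\phi(1)|_{y=x}\big)$ induces an isomorphism of $R$-modules
\[ \ell_g:\Hom(\Delta_1,\Delta_{g^{-1}})\longrightarrow\Jac(W^g), \]
and the source is concentrated in parity $d_g$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:ev} identifies the source with the cohomology of $K(g^{-1}x,x)$. The substitution $x\mapsto gx$ turns this complex into $K(x,gx)$ and does not change $\lambda_g$. Now apply Lemma \ref{lem:u}.
\end{proof}

We now multiply by $u_g$ on either side. For homogeneous $v$, define
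\begin{align*}
L_g&:K(x,y)\to K(g^{-1}x,y), & L_g(v)&=m_{g^{-1}x,x,y}\big(u_g(g^{-1}x)\otimes v\big),\\
M_g&:K(x,y)\to K(x,gy), & M_g(v)&=(-1)^{d_g|v|}\,m_{x,y,gy}\big(v\otimes u_g(y)\big),
\end{align*}
and put $N_g=\det(g)\,\rho(g)\circ M_g$.

\begin{theorem}\label{thm:closed}
The maps $L_g$ and $N_g$ are closed morphisms $\Delta_1\to\Delta_{g^{-1}}$, and both represent the class $\ell_g^{-1}(1)$.
\end{theorem}

\begin{proof}
The map $m$ is closed, and $u_g(a)$ is a cocycle of $K(a,ga)$ of parity $d_g$. Hence $L_g$ and $M_g$ are closed. By \eqref{eq:rho}, $\rho(g)$ is a closed map $K(x,gy)\to K(g^{-1}x,y)$. Lemma \ref{lem:m} gives $L_g(1)=u_g(g^{-1}x)$ and $M_g(1)=u_g(y)$. Since $\det(g)\rho(g)$ fixes $\theta_{I_g}$, we obtain $\ell_g(L_g)=\ell_g(N_g)=1$.
\end{proof}

\section{Comparison of the products}\label{sec:compare}

Define $\Phi:\Jac'(W,G)\to E$ by $\Phi(f\xi_g)=\ell_g^{-1}(f)$. By Corollary \ref{cor:ell}, it is an $R$-linear bijection that preserves parity, and $\Phi(\xi_1)=\id$. By Theorem \ref{thm:closed}, $\Phi(\xi_g)=[L_g]=[N_g]$.

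\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The value of $h\phi$ at $1$ is $\rho(h)\phi(hx,hy)(1)$, and $\rho(h)$ multiplies $\theta_{I_g}$ by $\prod_{i\in I_g}h_i^{-1}$. So $\Phi$ is $G$-equivariant.

By \eqref{eq:cup}, we have $h^{-1}L_g\cup L_h=L_g(h^{-1}x,y)\circ L_h$. Since $L_h(1)=u_h(h^{-1}x)$,
\[ \ev\big(h^{-1}L_g\cup L_h\big)=m_{(gh)^{-1}x,\,h^{-1}x,\,x}\Big(u_g\big((gh)^{-1}x\big)\otimes u_h(h^{-1}x)\Big)=P_{g,h}\big((gh)^{-1}x\big). \]
Likewise $N_h\cup N_g=\det(gh)\,\rho(gh)\circ M_h(x,gy)\circ M_g$. Since $M_g(1)=u_g(y)$,
\[ \ev\big(N_h\cup N_g\big)=(-1)^{d_gd_h}\det(gh)\,\rho(gh)\,P_{g,h}(x). \]
Apply $\lambda_{gh}$ to both equations. By \eqref{eq:sigma} and Corollary \ref{cor:ell},
\begin{equation}\label{eq:gens}
h^{-1}\Phi(\xi_g)\cup\Phi(\xi_h)=\sigma_{g,h}\Phi(\xi_{gh})=(-1)^{d_gd_h}\,\Phi(\xi_h)\cup\Phi(\xi_g).
\end{equation}
This is the assertion for generators. It extends to $a=f\xi_g$ and $b=f'\xi_h$ by $R$-bilinearity. The action of $h^{-1}$ does replace $f(x)$ by $f(h^{-1}x)$, but these two polynomials act in the same way on $\Phi(\xi_h)$, because they have the same class in $\Jac(W^h)$.
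\end{proof}

\begin{remark}
The morphism by which \cite[Theorem 4.5]{Lee1} represents $\xi_g$ sends $1$ to $\theta_{I_g}$ plus terms of lower degree. So $\ell_g$ takes the value $1$ on it, and our $\Phi$ is the same map as Lee's.
\end{remark}

To remove the twist, we reverse the order of multiplication in $E$.

\begin{lemma}\label{lem:T}
There is an $R$-linear, parity preserving involution $T$ of $E$ with $T(\phi\cup\psi)=T\psi\cup T\phi$.
\end{lemma}

\begin{proof}
The Clifford relations are unchanged when products are reversed. So $S\otimes\Cl_n$ has an $S$-linear anti-involution $\tau$ fixing all $\theta_i$ and $\partial_i$. An endomorphism of $\Delta_W^{G\times G}$ is a matrix $(\phi_{g,g'})$ over $S\otimes\Cl_n$. Put $(T\phi)_{g,g'}=\tau(\phi_{g',g})$.

Then $T$ reverses composition. It fixes the differential of $\Delta_W^{G\times G}$, which is a diagonal matrix with entries linear in the generators. Hence $TD\phi=\pm DT\phi$. The group $G\times G$ acts on matrices by permuting rows and columns in the same way and rescaling $x_i,y_i,\theta_i,\partial_i$. So $T$ commutes with this action, and it descends to $E$.
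\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
By part (1) and Lemma \ref{lem:T}, over any $k$ we have
\[ T\Phi(a\bullet b)=(-1)^{|a||b|}\,T\Phi(a)\cup T\Phi(b). \]
The map that equals $T\Phi$ on even elements and $\sqrt{-1}\,T\Phi$ on odd elements is therefore an algebra isomorphism.
\end{proof}

This isomorphism is $R$-linear and $G$-equivariant, and it sends $\Jac(W^g)\xi_g$ onto $\Hom(\Delta_1,\Delta_g)$.

\section{Application: braided commutativity}\label{sec:app}

We have used no property of $\bullet$ beyond the formula for $\sigma_{g,h}$. The argument therefore also reproves the following result of \cite{Shk}, without Hochschild cohomology.

\begin{corollary}
The product $\bullet$ is well defined and associative. For $a\in\Jac(W^g)\xi_g$ and $b\in\Jac(W^h)\xi_h$,
\[ a\bullet b=(-1)^{|a||b|}\,b\bullet h^{-1}a. \]
\end{corollary}

\begin{proof}
By \eqref{eq:gens}, $\bullet$ is the pullback under $\Phi$ of the graded opposite of the associative $R$-bilinear product $\cup$. Theorem \ref{thm:A}(1) then gives $\Phi(a\bullet b)=\Phi(h^{-1}a)\cup\Phi(b)=(-1)^{|a||b|}\Phi(b\bullet h^{-1}a)$.
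\end{proof}

\subsection{An example}\label{sec:example}
Let $n=1$, $W=x^2$ and $G=\{1,g\}$ with $gx=-x$. Both sectors are one-dimensional. We have $H_W=\partial'\partial''$ and $u_g=\theta$, so $\sigma_{g,g}=\mu\big(\partial'\partial''(\theta'\theta'')\big)=-1$. Thus
\[ \Jac'(W,G)=k[\xi_g]/(\xi_g^2+1). \]
On the other side, $\Delta_1$ and $\Delta_g$ have differentials $(y-x)\theta+(y+x)\partial$ and $(y+x)\theta+(y-x)\partial$, and $L_g=\theta-\partial$. Since $(1\times g)L_g=-L_g$, we get $L_g\cup L_g=-(\theta-\partial)^2=1$. Thus
\[ E=k[L_g]/(L_g^2-1)\cong k\times k. \]
If $-1$ is not a square in $k$, then $\Jac'(W,G)$ is a field and $E$ is not. So the hypothesis of Theorem \ref{thm:A}(2) cannot be weakened. It holds over $\mathbb{C}$ and over the complex Novikov field, so it is no restriction for the Floer-theoretic applications in \cite[Section 5]{Lee1}.

\begin{thebibliography}{Lee2}
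\bibitem[BTW]{BTW} A. Basalaev, A. Takahashi and E. Werner, \emph{Orbifold Jacobian algebras for invertible polynomials}, arXiv:1608.08962.
\bibitem[BCP]{BCP} I. Brunner, N. Carqueville and D. Plencner, \emph{Orbifolds and topological defects}, arXiv:1307.3141.
\bibitem[BR]{BR} I. Brunner and D. Roggenkamp, \emph{B-type defects in Landau-Ginzburg models}, arXiv:0707.0922.
\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.
\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.
\bibitem[HLL]{HLL} W. He, S. Li and Y. Li, \emph{G-twisted braces and orbifold Landau-Ginzburg models}, Comm. Math. Phys. 373 (2020), 175--217.
\bibitem[Kau]{Kau} R. Kaufmann, \emph{Orbifolding Frobenius algebras}, Int. J. Math. 14 (2003), 573--617.
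\bibitem[Lee1]{Lee1} S. Lee, \emph{Twisted Jacobian algebras as endomorphism algebras of equivariant matrix factorizations}, arXiv:2111.06090.
\bibitem[Lee2]{Lee2} S. Lee, \emph{Twisted Koszul algebras of nonisolated hypersurface singularities}, arXiv:2402.17965.
\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, \emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. 161 (2012), 1863--1926.
\bibitem[Shk]{Shk} D. Shklyarov, \emph{On Hochschild invariants of Landau-Ginzburg orbifolds}, Adv. Theor. Math. Phys. 24 (2020), 189--258.
\end{thebibliography}

\end{document}
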